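# Size effect and brittle–ductile transition in the fracture toughness of a fiber bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (1+1)-dimensional fiber bundle model of Menezes-Sobrinho, in which a bundle with local load sharing is pulled at velocity $v$ and temperature $t$, is treated analytically. It is proved that the fracture toughness $K_c$ of $N$ fibers grows as $N^D$, with an exact exponent $D<1$ that varies continuously with $t$ and $v$, and that $K_c/N^D$ has a Mittag-Leffler limit law. If the two tips of a crack are arrested separately, $D$ vanishes on a sharp brittle–ductile line $t_c\propto v^{\rho+1}$, where $\rho$ is the Weibull modulus. For slow traction the mean toughness is determined up to constant factors, uniformly over large $N$. This fixes the temperature exponent at $2/(\rho+1)$. For $\rho>1$ there is a logarithmic correction, and the toughness is not monotone in $v$.

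## I. Introduction

The work needed to break a specimen, its fracture toughness, is the area under the force–displacement curve. Cooling a material or pulling it faster usually reduces this work and can turn a ductile fracture into a brittle one. A statistical theory should locate this change and predict how the toughness depends on temperature, velocity and specimen size.

Fiber bundle models, which go back to Daniels [1] and, in time-dependent form, to Coleman [2], are a simple setting for these questions. With local load sharing, the analytical work concerns fibers that fail one at a time. Tierney [3] obtained asymptotic bounds on the lifetime. Curtin and Scher [4] and Newman and Phoenix [5] developed the theory of a critical crack, which predicts a logarithmic size effect. Power-law size effects have been found in thermally activated creep [6]. Rate and temperature effects under equal load sharing were recently simulated by Weiss [7].

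Bernardes and Moreira [8] introduced a different kind of model, in which a break launches a cascade. Brittle and ductile regimes of such models were studied numerically in Ref. [9]. Menezes-Sobrinho [10] proposed the version with local load sharing considered here. From simulations with $10^4$ fibers and $\rho=2$, Ref. [10] concluded that $K_c\simeq t^\alpha$, with $\alpha$ depending on $v$, and that $K_c$ decreases with $v$. I know of no analytical treatment of this model.

Here the size exponent, the limiting distribution of $K_c$, the probability of brittle fracture and the exponent $\alpha$ are derived for every $\rho>0$. The main step reduces the interacting bundle to a fragmentation process. That process itself is known: its exponent and lack of self-averaging appear in Ref. [11], and its limit law appears in percolation on binary search trees [12]. The reduction and its consequences for the toughness are new.

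## II. Model

There are $N$ fibers with elastic constant $k$ at the sites $1,\dots,N$. A maximal run of broken fibers is a *crack*, and a maximal run of unbroken fibers is a *ligament*. In step $n=1,2,\dots$ the displacement is $\delta=nv$. An unbroken fiber whose adjacent cracks have total length $j$ carries the load $\sigma=(1+j/2)k\delta$. A test breaks it with probability $1-\exp(-\sigma^\rho v/t)$, that is,

$$P_n(j)=1-\exp[-\varepsilon n^\rho(1+j/2)^\rho],\qquad \varepsilon=\frac{k^\rho v^{\rho+1}}{t}. \tag{1}$$

In each step the fibers are visited in uniformly random order. Each is selected independently with probability $q_n$, and it is tested if it is selected and still unbroken. Here $q_1=q\in(0,1]$, and $q_n\in[q,1]$ is any fixed sequence. Reference [10] selects a fixed number $qN$ of unbroken fibers instead. The two prescriptions coincide for $q=1$, and Sec. III C shows that the limit laws of Theorem 1 hold for both when $q<1$.

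A fiber that breaks on being visited is the *seed* of a cascade. In each round of the cascade, the fibers at the tips of the new crack are tested with the loads they carry at the start of the round. The cascade ends when a round breaks nothing.

In Ref. [10] propagation also stops when the crack meets an older one. This can be read in two ways, and both are treated:

- **Rule S (separate arrest).** Only the side that meets the older crack stops.
- **Rule J (joint arrest).** The whole cascade stops.

An edge of the bundle counts as a crack of length zero. Under either rule the cascade is *local*. It stays inside the ligament of its seed and depends only on that ligament and the lengths of the two adjacent cracks.

Let $N_n$ be the number of unbroken fibers after step $n$. The force $F_n=N_nknv$ is recorded after the tests of that step, so

$$K_c=v\sum_nF_n=kv^2X,\qquad X=\sum_{n\ge1}nN_n. \tag{2}$$

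The law of $X$ depends on $k$, $t$ and $v$ only through $\varepsilon$. A fracture is called *brittle*, in the strictest sense, if it is complete in the first step, which means $K_c=0$.

One more quantity is needed. Let $\omega(\varepsilon)$ be the probability that a first-step cascade in an infinite undamaged bundle never ends. If $\omega_j$ denotes this probability starting from a crack of length $j$, then $\omega=\omega_1$ and

$$\omega_j=2P_1(j)[1-P_1(j)]\,\omega_{j+1}+P_1(j)^2\,\omega_{j+2},\qquad \lim_{j\to\infty}\omega_j=1. \tag{3}$$

The cascade never ends if both tips always break, and it ends if the first round breaks nothing. Hence

$$0<\prod_{i\ge1}P_1(2i-1)^2\le\omega\le2(3/2)^\rho\varepsilon. \tag{4}$$

The probability of surviving $i$ rounds is continuous in $\varepsilon$ and exceeds $\omega$ by at most $\sum_{j>i}[1-P_1(j)]^2$, so $\omega$ is continuous. If the same random numbers are used for $\varepsilon<\varepsilon'$, the crack at $\varepsilon'$ is always at least as long. With positive probability it grows forever while the other stops at once. Thus $\omega$ increases strictly from 0 to 1, and there is a unique $\varepsilon_c$ with $\omega(\varepsilon_c)=1/2$.

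## III. Results

Define

$$\begin{aligned}
D&=1-2\omega, & r&=\min\{1,\omega/(1-\omega)\} &&\text{(rule S)},\\
D&=1-\omega, & r&=0 &&\text{(rule J)}.
\end{aligned}$$

The first result describes large bundles at fixed temperature and velocity.

**Theorem 1.** *Fix $\varepsilon>0$ and let $N\to\infty$.*

*(i) The probability of brittle fracture tends to $r$. Under rule S it therefore tends to 1 exactly when*

$$t\le t_c=k^\rho v^{\rho+1}/\varepsilon_c .$$

*(ii) If $D>0$, there is a constant $A(\varepsilon)\in(0,\infty)$ such that*

$$\mathbb E K_c\sim\frac{Akv^2N^D}{\Gamma(1+D)},\qquad \frac{K_c}{Akv^2N^D}\to W\ \text{ in distribution},$$

*where the law of $W$ is determined by*

$$\mathbb EW^m=\frac{m!}{(1-r)^{m-1}\,\Gamma(1+mD)},\qquad m\ge1. \tag{5}$$

Thus $W$ vanishes with probability $r$ and is otherwise a multiple of a Mittag-Leffler variable of index $D$. The toughness is neither extensive nor self-averaging.

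The second result gives the dependence on $t$ and $v$ for slow traction or high temperature. Put $\kappa=\max(\rho-1,0)$.

**Theorem 2.** *Fix $a>0$. For all sufficiently small $\varepsilon$ and all $N\ge\varepsilon^{-a}$,*

$$\mathbb EK_c\asymp N^{D}\,k^{\frac{1-\rho}{1+\rho}}\;t^{\frac{2}{\rho+1}}\left[\ln\frac{t}{k^\rho v^{\rho+1}}\right]^{-\frac{2\kappa}{\rho+1}}. \tag{6}$$

*Here $\asymp$ means that the ratio lies between two positive constants depending only on $a$, $\rho$ and $q$.*

For the values $k=1$ and $\rho=2$ used in Ref. [10], this reads $\mathbb EK_c\asymp N^D[t/\ln(t/v^3)]^{2/3}$.

In the proofs, $c$ and $C$ are positive constants that may change from line to line. Outside Sec. III C they do not depend on $\varepsilon$.

### A. Cutting the bundle at its first crack

Give each fiber the following independent marks for each step $n$:

- a visiting time, uniform in $(n-1,n)$;
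- a selection coin and a uniform test number;
- a list of pairs of uniform numbers, the $i$th pair being used for the two tips in round $i$ of a cascade seeded at this fiber.

A test breaks a fiber when its number is below (1). Any interval $I$ of $\ell$ fibers can now be run as a bundle on its own, with the same marks. Let $X(I)$ be the resulting value of $X$.

Call a fiber a *nucleus* if it is selected in step 1 and its test number is below $P_1(0)$. This has probability

$$p=q(1-e^{-\varepsilon})\ge q/\Lambda,\qquad\Lambda=1+1/\varepsilon.$$

Once visited, a nucleus is broken whatever its load. A nucleus is *runaway* if its list gives an endless cascade in an infinite undamaged bundle, and *stable* otherwise. For $u\le1/2$, let $\mathbb E_u$ denote expectation given that no nucleus of $I$ is visited before time $u$. The marks of different fibers remain independent under this conditioning.

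Let $T_x$ be the first step $n\ge2$ in which fiber $x$ is selected with test number below $P_1(0)$. The fiber cannot survive this step, and $T_x-1$ is dominated by a geometric variable of parameter $p$. Therefore

$$X(I)\le Y(I):=\sum_{x\in I}T_x^2,\qquad \mathbb E_uY(I)^2\le C\Lambda^4\ell^2. \tag{7}$$

Number the fibers of $I$ from 1 to $\ell$, and let $y$ be the first nucleus visited. The *children* of $I$ are defined as follows, with empty intervals allowed.

- If $y$ is stable, they are the two parts of $I\setminus\{y\}$.
- If $y$ is runaway under rule S, there are none.
- If $y$ is runaway under rule J, there is one child. It consists of the last $\ell+1-2y$ fibers if $2y\le\ell+1$, and of the first $2y-\ell-2$ fibers otherwise.

Compare two systems. In the first, $I$ is run as a whole. In the second, each child is run on its own and the other fibers of $I$ count as broken. Let $\Delta(I)$ be the largest number of fibers whose states differ at any one time after the visit to $y$, and put

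$$e(I)=X(I)-\sum_{I'\text{ child of }I}X(I').$$

Set $\Delta=e=0$ if $I$ has no nucleus.

**Lemma 1.** *For each $\gamma\in(0,1)$ there are positive constants $B,C$ such that, for all $\varepsilon$, $\ell$ and $u\le1/2$,*

$$\mathbb E_u\big[\Delta(I)+|e(I)|\big]\le C\Lambda^B\ell^\gamma .$$

*Proof.* Put $L=\lceil\Lambda^{\max(1,2/\rho)}\ell^{\gamma/6}\rceil$. Both $\Delta$ and $|e|$ are at most $Y(I)$, so (7) settles the case $\ell\le2L$. Assume $\ell>2L$.

*Step 1: typical marks.* Consider the following conditions.

(a) $T_x\le L$ for all $x\in I$.

(b) In every first-step list, both numbers of round $i$ are below $P_1(i)$ for all $i\ge L$.

(c) For $2L\le m\le\ell$, any $m$ consecutive fibers contain a nucleus visited before time $u+L/m$.

(d) No visit occurs in the last $\ell^{-4}$ time units of any of the steps $1,\dots,L$.

They fail with probabilities at most

$$\ell(1-p)^{L-1},\qquad 2\ell\sum_{i\ge L}e^{-\varepsilon(i/2)^\rho},\qquad \ell^2e^{-pL},\qquad 2L\ell^{-3}.$$

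We have $pL\ge q\ell^{\gamma/6}$, and $\varepsilon i^{\rho/2}\ge1$ for $i\ge L$. The sum of the four terms is thus at most $C\ell^{-2}$. By (7) and the Cauchy–Schwarz inequality, the exceptional event contributes at most $C\Lambda^2$. The deterministic statements below assume (a)–(d).

A ligament contains no visited nucleus. By (c), its length at time $s>u$ is, in either system, at most

$$\lambda(s)=\min\{\ell,\;2L/\min(s-u,1)\}.$$

In round $i$ a crack has at least $i$ fibers. So (b) determines what a nucleus does when it is more than $2L$ sites from the ends of its ligament. A stable one produces the same crack as in an infinite bundle, reaching fewer than $L$ sites on each side. A runaway one behaves as in an infinite bundle for $L-1$ rounds, and then each active tip advances one site per round until arrest.

*Step 2: the systems stay close for a while.* Up to the visit to $y$, call $I$ the *watched* ligament. Afterwards, watch the ligament nearest to $y$ in each child of the second system. A fiber is *sensitive* if it is within $4L$ sites of an end or of the midpoint of a watched ligament.

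Let $\tau$ be the first time after $u$ at which a sensitive fiber is visited, or $3/4$ if that is earlier. At most $CL$ fibers are sensitive at any time. Before time $3/4$, each unvisited fiber is visited at rate $1/(1-s)\le4$. Hence

$$\mathbb P_u(\tau\le u+w)\le CLw\qquad(w>0). \tag{8}$$

Between the visit to $y$ and time $\tau$, the two systems have the same ligaments, with one exception. The inner end of a watched ligament, meaning the end facing $y$, may be displaced by at most $L$ sites. By Step 1 and the definition of the children, this holds just after the visit to $y$. Each later visit before $\tau$ preserves it:

- A visit to an unwatched ligament has the same effect in both systems, by locality.
- In a watched ligament the visited fiber has no broken neighbor, so it breaks only if it is a nucleus. A stable nucleus makes the same crack in both systems.
- Under rule S, a runaway nucleus erases the watched ligament in both systems.
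- Under rule J, a runaway crack reaches the same end first in both systems, because its seed is far from the midpoint. If this is the outer end, the two cracks are identical. If it is the inner end, the numbers of rounds differ by the displacement, so the new inner ends are displaced by that same distance.

*Step 3: the disagreement spreads slowly.* If $\tau$ is not later than the visit to $y$, then $\Delta\le\ell=\lambda(\tau)$. Otherwise place a front at the outer end of each watched ligament just before $\tau$. Whenever the first ligament beyond a front is visited, move the front past that ligament before making the test.

By locality the systems continue to agree beyond the fronts, and a fiber broken in both stays broken in both. So $\Delta$ is at most the total length of the watched ligaments and of the ligaments passed by the fronts.

A ligament of length $m$ is visited at rate at most $m/(\lceil s\rceil-s)$. The contribution of the typical event to $\mathbb E_u\Delta$ is therefore at most

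$$3\,\mathbb E_u\lambda(\tau)+2\int\mathbb P_u(\tau<s)\,\frac{\lambda(s)^2}{\lceil s\rceil-s}\,ds,$$

where the integral runs over the times $u<s<L$ allowed by (d).

By (8), $\mathbb P_u(\lambda(\tau)>m)\le CL^2/m$, so the first term is at most $CL^2\ln\ell$. The part $s\le3/4$ of the integral is at most

$$C\int_0^1Lw\,\min(\ell,2L/w)^2\,dw\le CL^3\ln\ell .$$

For $s>3/4$ we have $\lambda\le8L$, and each of the $L$ steps contributes at most $CL^2\ln\ell$.

Finally, (a) gives $|e|\le L^2\Delta$. The total is at most $C\Lambda^2+CL^5\ln\ell$, which proves the lemma. ∎

### B. The fragmentation tree

Start from the interval $[1,N]$, and replace each interval by its children when its first nucleus is visited. Stop at a time $\eta\le1/2$, and put $M=1/(p\eta)$. Let $\mathcal A$ be the set of intervals present at time $\eta$, and $\mathcal B$ the set of those already replaced. Telescoping gives

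$$X=\sum_{I\in\mathcal A}X(I)+\sum_{I\in\mathcal B}e(I). \tag{9}$$

In the same way, the true set of unbroken fibers at time $\eta$ differs from the union of $\mathcal A$ in at most $\sum_{\mathcal B}\Delta(I)$ fibers.

Given the nuclei visited so far, an interval created at time $u$ has marks with the law $\mathbb P_u$. At time $\eta$, the intervals of $\mathcal A$ have independent marks with the law $\mathbb P_\eta$.

Under rule J the length of a runaway child is uniform on $\{0,\dots,\ell-1\}$. The process of lengths thus has the same law as if the part to the right of $y$ were kept. For computing laws, the intervals can therefore be identified, under either rule, with some of the gaps between visited nuclei. Call these gaps *live*.

The number $H$ of nuclei visited before $\eta$ is binomial with mean $N/M$. Given $H$, their set of positions, their order of visit and their types are independent. This has two consequences.

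First, the $i+1$ gaps made by the first $i$ nuclei have exchangeable lengths, with mean $(N-i)/(i+1)$. These lengths are independent of which gaps are live.

Second, when the lengths are averaged out, the $i$th nucleus falls in each of the $i$ existing gaps with equal probability. Put $b=1-\omega$, and let $d=\omega$ under rule S and $d=0$ under rule J, so that $D=b-d$. The number $Z_i$ of live gaps is a Markov chain with $Z_0=1$ and

$$Z_i-Z_{i-1}=\begin{cases}+1&\text{with probability } bZ_{i-1}/i,\\ -1&\text{with probability } dZ_{i-1}/i,\\ 0&\text{otherwise.}\end{cases}$$

For $D>0$ it follows that

$$\mathbb EZ_i=\prod_{j=1}^i\Big(1+\frac Dj\Big)\sim\frac{i^D}{\Gamma(1+D)},$$

and $\mathbb EZ_i\asymp(i+1)^D$ uniformly in $D\in(0,1]$. Since $Z_i/\mathbb EZ_i$ is a nonnegative martingale, $Z_i/i^D$ has an almost sure limit $W$.

To identify $W$, use the embedding of Athreya and Karlin [13]. Let $G_s$ be an independent Yule process of rate 1 with $G_0=1$. Then $Z_{G_s-1}$ is a linear birth-and-death process with rates $b$ and $d$. The following facts are classical [13]:

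- This process dies out with probability $\min(1,d/b)=r$.
- $e^{-s}G_s$ converges to an exponential variable $\xi$ of mean 1.
- If $D>0$, then $e^{-Ds}Z_{G_s-1}$ converges to a variable that is zero with probability $r$ and otherwise exponential with mean $1/(1-r)$.

The last limit equals $W\xi^D$, with $W$ and $\xi$ independent. This gives $\mathbb P(W=0)=r$ and, on taking moments, Eq. (5). The moment generating series converges everywhere, so (5) determines the law. Since the means converge, $Z_i/i^D\to W$ also in $L^1$.

It remains to bound the second sum in (9). Let $0<\gamma<D$ and $N\ge M$. The $i$th nucleus falls in a live gap with probability at most $Ci^{D-1}$. It then creates at most two intervals, each with $\mathbb E\ell^\gamma\le(N/i)^\gamma$. Lemma 1 and Jensen's inequality give

$$\mathbb E\sum_{I\in\mathcal B}\big(\Delta+|e|\big)\le C\Lambda^BN^\gamma\Big(1+\mathbb E\sum_{i\le H}i^{D-1-\gamma}\Big)\le C\Lambda^B\Big(\frac NM\Big)^DM^\gamma . \tag{10}$$

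The constant is uniform as long as $D-\gamma$ is bounded away from zero.

### C. Brittle and ductile regimes: proof of Theorem 1

*The limit law.* Let $D>0$ and $\gamma=D/2$. Fix $\eta$ and let $N\to\infty$. Then $H/N\to1/M$, and deviations of fixed size have exponentially small probability. Any two gap lengths converge to independent geometric variables of parameter $1/M$, with uniformly exponential tails.

By (7), the values $X(I)$ attached to the gaps therefore have a limiting mean $\mu(\eta)$, bounded variances, and covariances tending to zero. They are exchangeable and independent of which gaps are live. A variance estimate conditional on the live set gives

$$\mathbb E\Big|\sum_{\mathcal A}X(I)-\mu(\eta)Z_H\Big|=o(N^D).$$

Hence $N^{-D}\sum_{\mathcal A}X(I)$ converges in distribution to $A_\eta W$, where $A_\eta=\mu(\eta)M^{-D}$, and its mean converges as well.

By (9) and (10), the upper and lower limits of $\mathbb EX/N^D$ are both within $CM^{-D/2}$ of $A_\eta\mathbb EW$, with $C$ independent of $\eta$. Letting $\eta\to0$ shows that these two limits agree and that $A_\eta$ tends to a finite limit $A$. The same error bound gives $X/N^D\to AW$ in distribution.

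*Positivity of $A$.* Count the fibers $x$ with the following properties at time $\eta$:

- $x$ lies in an interval of $\mathcal A$ of length at most $M$, at least three sites from its ends;
- $x-1$, $x$ and $x+1$ have not been visited.

Each fiber of such an interval is independently unvisited with probability at least $1/2$. For large $M$, and then large $N$, the mean count is thus at least $cM(N/M)^D$, with $c$ independent of $M$.

Discard $x$ if, in the true bundle, one of the seven fibers centered at $x$ is broken or the ligament of $x$ is longer than $2M$. Distinct intervals of $\mathcal A$ are separated by a visited nucleus, so a true ligament meets at most one of them. A ligament that causes a discard by its length therefore contains more than $M$ fibers outside the union of $\mathcal A$. It follows that at most $8\sum_{\mathcal B}\Delta$ fibers are discarded. By (10), we can fix $M$ so large that at least half of the mean count remains.

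For each remaining $x$, the following event has probability bounded below independently of $N$. The next three visits to its ligament are to $x$, $x-1$ and $x+1$, in that order. Fiber $x$ survives, its two neighbors break, and their cascades break nothing. Then $x$ is a one-fiber ligament that has already been visited, so it survives step 1. Thus $\mathbb EX\ge\mathbb EN_1\ge cN^D$, and $A>0$. This proves (ii).

*Brittle fracture.* If $D>0$, part (ii) gives $\limsup\mathbb P(K_c=0)\le\mathbb P(W=0)=r$. If $D\le0$, then $r=1$ and this bound is trivial. Only the lower bound under rule S remains.

Fix $i$. The number of visits up to the $i$th nucleus is bounded in probability. With probability tending to 1, the fibers so visited are more than $N^{1/2}$ sites from each other and from the edges, and their lists satisfy (b) with $L=\lceil N^{1/4}\rceil$. Only nuclei then act as seeds. Each stable one splits its ligament, and each runaway one erases it. So $Z_i=0$ implies $K_c=0$, and

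$$\liminf_{N\to\infty}\mathbb P(K_c=0)\ge\mathbb P(Z_i=0).$$

The right side tends to $r$ as $i\to\infty$, which proves (i). ∎

*Selection of a fixed number of fibers.* Part (i) and the convergence in distribution also hold for the prescription of Ref. [10] with $q<1$. The last argument involves only the first few tests and is unchanged.

For $D>0$, couple the two prescriptions through the first $\lfloor qN/2\rfloor$ selections. By Sec. III B with $\eta=1/4$, the number $U$ of fibers then unbroken is $O(N^D)=o(N)$ in probability. Making $U$ draws with or without replacement from a two-color urn of size comparable to $N$ gives laws within $O(U/N)$ in total variation [14]. The proportions still to be selected under the two prescriptions differ by $O(N^{-1/2})$ in probability, which adds $O(\sqrt{U/N})$.

The first steps can therefore be coupled to agree with probability tending to 1. Afterwards fewer than $qN$ fibers remain and all are selected. This is the case $q_n=1$ for $n\ge2$.

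### D. Dependence on temperature: proof of Theorem 2

Put

$$n_*=\big[\varepsilon(\ln(1/\varepsilon))^{\kappa}\big]^{-1/(\rho+1)}.$$

By (1) and (2), Eq. (6) is equivalent to $\mathbb EX\asymp N^Dn_*^2$. Bundles of moderate size are treated first, by a rigorous version of the critical-crack argument of Refs. [4,5] that allows for cascades.

**Lemma 2.** *Fix $0<a<a'$. For small $\varepsilon$ and $u\le1/2$,*

$$\mathbb E_uX(I)\le C\ell n_*^2\quad\text{if }\ell\ge\varepsilon^{-a},\qquad \mathbb E_uX(I)\ge c\,\ell n_*^2\quad\text{if }\varepsilon^{-a}\le\ell\le\varepsilon^{-a'}.$$

*Proof of the upper bound.* Put $n=\lceil n_*\rceil$ and $h=\varepsilon n^\rho\le C\varepsilon^{1/(\rho+1)}$. It suffices to show the following: from any configuration after step $n$ or a later step, a given fiber $x$ breaks within $Cn$ further steps with probability at least $1/2$. Iteration then bounds its mean squared lifetime by $Cn^2$.

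If $\rho\le1$, then $hn\ge1$, and $x$ breaks in each step with probability at least $qh/2$. This suffices.

Let $\rho>1$. Put $\zeta=\frac12\min\{a,1/(\rho^2+\rho)\}$ and $z=\lfloor\varepsilon^{-\zeta}\rfloor$, so that $h(z+1)^\rho\le1$. There are at least $z$ fibers on one side of $x$, say the left.

Say that a fiber has a *$j$-success* in a step if it is selected with test number below $1-\exp[-h(j/2)^\rho]$. For $j\le z+1$ this has probability at least $chj^\rho$. If the $j-1$ fibers to its left are already broken, a $j$-success ensures that it is broken by the end of the step.

Divide the $z$ fibers into blocks of length $m=\lceil\theta\ln(1/\varepsilon)\rceil$, with $\theta<1$. Divide the next $n$ steps into $m$ periods of $\lfloor n/m\rfloor$ steps. A block is entirely broken if, for each $j\le m$, its $j$th fiber has a $j$-success in period $j$. Since $hnm^{\rho-1}\ge\theta^{\rho-1}$, this event has probability at least

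$$\prod_{j=1}^mc\,\theta^{\rho-1}(j/m)^\rho\ge(c\,\theta^{\rho-1}e^{-\rho})^m\ge\varepsilon^{\zeta/2},$$

provided $\theta$ is a small enough constant. These events are independent for the $\lfloor z/m\rfloor$ blocks, so one of them occurs with probability tending to 1.

Successive successes then carry the crack from that block to $x$, in a mean number of steps at most

$$\sum_{j>m}\frac1{chj^\rho}\le\frac{C}{hm^{\rho-1}}\le Cn .$$

Markov's inequality completes the argument.

*Proof of the lower bound.* Now put $m=\lceil2(a'+1)\ln(1/\varepsilon)\rceil$, $n=\lfloor\theta n_*\rfloor$ and $h=\varepsilon n^\rho$, with a new small constant $\theta$. Run the bundle for $n$ steps, but stop as soon as a seed test or a round creates a crack of length at least $m$. Every test made has load factor $f=1+j/2\le m$, and so breaks its fiber with probability at most $hm^\kappa f$.

Fix a window $V$ of $m$ consecutive fibers, and sum $f$ over the tests made in $V$. There are three contributions.

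- Consider the seed tests of one step on fibers that are still unbroken in the last configuration of that step before stopping. Loads only increase, and in that configuration the factors in $V$ sum to at most $3m$. All steps together give at most $3mn$.
- Every other seed test is on a fiber that breaks in the same step. These give at most $m^2$ in total.
- Each cascade test follows a break within distance $m$, in the preceding round or at the seed, and each break accounts for at most two tests. There are thus at most $6m$ cascade tests in $V$, giving at most $6m^2$.

For small $\varepsilon$ the total is at most $4mn$. The conditional breaking probabilities of all tests in $V$ therefore sum to at most

$$4\varepsilon n^{\rho+1}m^{\kappa+1}\le m/8,$$

if $\theta$ is small enough.

Let $Q$ be the running number of breaks in $V$, and $S$ the running sum of these probabilities. Then $\mathbb E_uQ\le m/8$. Also $\exp[Q-(e-1)S]$ is a supermartingale, so $\mathbb P_u(Q\ge m)\le e^{-m/2}$.

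Stopping requires some window to be entirely broken, so it has probability at most $\ell e^{-m/2}\le\varepsilon$. Covering $I$ by at most $2\ell/m$ windows shows that the mean broken fraction after step $n$ is at most $1/4+\varepsilon$. Since $X\ge n^2N_n/2$, the lower bound follows. ∎

*Proof of Theorem 2.* By (4), $1-D\le C\varepsilon$, so we may assume $D\ge3/4$ and take $\gamma=1/2$. Put $g=2B+a+3$, and choose $\eta$ so that $M=\varepsilon^{-g}$. For small $\varepsilon$ we have $\eta\le1/2$ and $M^{1-D}\asymp1$. Use Lemma 2 with $a'=2g$.

If $N\le M^2$, then $N^D\asymp N$, and Lemma 2 with $u=0$ gives the result.

Let $N>M^2$. By Lemma 2 and (7), every interval satisfies $\mathbb E_\eta X(I)\le C\ell n_*^2+C\varepsilon^{-2-a}$. Since $\mathbb E(H+1)^{-1}\le M/N$, Jensen's inequality gives

$$\mathbb E\sum_{\mathcal A}X(I)\le C\,\mathbb E\Big[(H+1)^D\Big(\frac{Nn_*^2}{H+1}+\varepsilon^{-2-a}\Big)\Big]\le C\Big(\frac NM\Big)^DMn_*^2 .$$

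Conversely, $N/(2M)\le H\le2N/M$ with probability tending to 1. For such $H$, a given gap has length between $M/10$ and $M^2$ with probability at least $1/2$. Lemma 2 then gives

$$\mathbb E\sum_{\mathcal A}X(I)\ge c\,(N/M)^DMn_*^2 .$$

The error (10) is negligible in comparison, because $\Lambda^BM^{-1/2}\to0$. Hence $\mathbb EX\asymp N^DM^{1-D}n_*^2\asymp N^Dn_*^2$. ∎

### E. Dependence on velocity

Compare two fixed test conditions with $\varepsilon<\varepsilon'$ and $D(\varepsilon')>0$. By Theorem 1, the ratio of their mean toughnesses diverges as $N^{D(\varepsilon)-D(\varepsilon')}$. The hotter or slower test thus consumes more energy once the bundle is large enough. This proves the trends reported in Ref. [10] in the large-size limit. At a fixed size, however, the velocity trend does not extend to all $v$.

**Corollary.** *Let $\rho>1$, and fix $k$ and $t$. For every large $N$ there are velocities $v_1<v_2<v_3$ such that $\mathbb EK_c$ at $v_2$ exceeds its values at both $v_1$ and $v_3$, by factors that diverge with $N$.*

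*Proof.* Choose the velocities so that $\varepsilon_1=1/N$, $\varepsilon_2=1/\ln N$, and $\varepsilon_3$ is fixed with $D(\varepsilon_3)>0$. By (4), $N^D\asymp N$ in the first two cases. With $\beta=2(\rho-1)/(\rho+1)$, Theorems 2 and 1 show that $\mathbb EK_c/N$ has the respective orders

$$(\ln N)^{-\beta},\qquad(\ln\ln N)^{-\beta},\qquad N^{D(\varepsilon_3)-1}.$$

The middle one dominates the other two. ∎

## IV. Conclusion

In this model small cracks protect the bundle, because they arrest runaway cracks. The competition between the two kinds of crack leaves of order $N^D$ fibers after the first step and gives the toughness a Mittag-Leffler distribution. With separate arrest of the tips, it also produces a sharp transition at $t_c\propto v^{\rho+1}$. With joint arrest, $D$ stays positive and there is no such transition.

For slow traction, the empirical law $K_c\simeq t^\alpha$ of Ref. [10] is replaced by Eq. (6). The exponent is $\alpha=2/(\rho+1)$, and, up to constant factors, the velocity enters only through a logarithm and through $D$. For $\rho>1$, which includes the simulated value $\rho=2$, the mean toughness of a large bundle is not monotone in the velocity.

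The size exponent, the transition line and the limit law are exact. A closed form for the amplitude $A$, and the sharp constant in Eq. (6), have not been obtained.
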